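\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,amsthm,enumerate,booktabs,parskip,geometry,hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newcommand{\restr}{\upharpoonright}
\newcommand{\ml}{Martin-L\"of }

\title{The optimal overhead in the compression of data streams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
Barmpalias and Lewis-Pye showed that every infinite binary sequence $X$ is computable from a random oracle in such a way that $K(X\restr_n)+\log n$ bits of the oracle yield the first $n$ bits of $X$, where $K$ is prefix-free complexity. They conjectured that the overhead $\log n$ cannot be removed altogether. We reduce the overhead to $\log K(X\restr_n)$, and show that both bounds are asymptotically optimal. There is a sequence $X$ for which every oracle, random or not, has overhead above $\log n-(5+\delta)\log\log n$ infinitely often, and above $\log K(X\restr_n)-(1+\delta)\log\log K(X\restr_n)$ infinitely often, for each $\delta>0$. This proves the conjecture, and shows that the best constant in front of the logarithm is exactly~$1$.

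\section{Introduction}
The prefix-free complexity $K(x)$ of a binary string $x$ is the length of its shortest self-delimiting program. Each prefix $X\restr_n$ of an infinite binary sequence, or \emph{stream}, has such a program, but the programs for different $n$ may have nothing in common. To compress $X$ as a stream we need a single sequence $Y$ whose prefixes describe all the prefixes of $X$. We determine, up to lower order terms, how many extra bits this costs. Logarithms are binary throughout.

\begin{defi}[Oracle-use and overhead]\label{def:use}
An oracle Turing machine $M$ computes $X$ from $Y$ if $M^Y(n)=X\restr_n$ for all $n$. The \emph{oracle-use} $u(n)$ is the least number such that all positions queried in the computation $M^Y(n)$ are less than $u(n)$. The \emph{overhead} is $u(n)-K(X\restr_n)$.
\end{defi}

Barmpalias and Lewis-Pye \cite[Theorem I.5]{BL19} proved that every $X$ is computable from a \ml random stream with oracle-use at most
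\begin{equation}\label{eq:old}
\min_{i\ge n}\big(K(X\restr_i)+\log i\big).
\end{equation}
They conjectured that for some $X$, no oracle achieves use $K(X\restr_n)$. Our first result replaces the logarithm of the length in \eqref{eq:old} by the logarithm of the complexity.

\begin{thm}\label{thm:upper}
Every stream $X$ is computable from a \ml random stream with oracle-use at most
\[
\min_{i\ge n}\big(K(X\restr_i)+\log K(X\restr_i)\big).
\]
\end{thm}

This implies \eqref{eq:old}, because $K(X\restr_i)\le 2i+O(1)$ and a constant can be removed from the use by storing the first bits of the oracle in the machine. For compressible streams it is stronger. For instance, if $K(X\restr_n)$ is polylogarithmic then the overhead drops from $\log n$ to $O(\log\log n)$.

Our main result is a matching lower bound, which holds for arbitrary oracles.

\begin{thm}\label{thm:lower}
There is a comeager set of streams $X$ with the following property. If $X$ is computed from any stream with oracle-use $u$, and $\delta>0$, then each of the following holds for infinitely many $n$:
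\begin{enumerate}[\hspace{0.5cm}\rm(a)]
\item $u(n)>K(X\restr_n)+\log n-(5+\delta)\log\log n$;
\item $u(n)>K(X\restr_n)+\log K(X\restr_n)-(1+\delta)\log\log K(X\restr_n)$.
\end{enumerate}
\end{thm}

\begin{coro}\label{coro}
Let $c$ be a real number. Every stream $X$ is computable from some oracle with use at most $K(X\restr_n)+c\log n+O(1)$ if and only if $c\ge1$. The same holds with $\log K(X\restr_n)$ in place of $\log n$, and also if the oracle is required to be \ml random.
\end{coro}

The case $c=0$ proves the conjecture of \cite{BL19}.

{\bf The contribution in relation to the state of the art.}
As far as we know, \eqref{eq:old} was the best general upper bound in terms of $K$; see the survey \cite{BS23}. On the other side, the conjecture was recorded as open by Shen \cite[\S6]{Shen23}, so even a constant overhead had not been excluded. The optimal worst-case overhead is now known to within $O(\log\log n)$ as a function of the length $n$, and to within $(1+o(1))\log\log k$ as a function of the complexity $k$. We do not determine it up to an additive constant.

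{\bf Plan of the article.}
In \S\ref{sec:history} and \S\ref{sec:method} we discuss earlier results and the origins of our methods. The technical core is \S\ref{sec:game}, where we study a finite allocation game that makes no reference to complexity. The results above are proved in \S\ref{sec:proofs}; the proof of Theorem \ref{thm:upper} can be read independently of \S\ref{sec:game}. The remaining questions are in \S\ref{sec:end}.

\subsection{Earlier bounds on the oracle-use}\label{sec:history}
Ku\v{c}era \cite{Kucera} and G\'acs \cite{Gacs86} showed that every stream is computable from a random one. Doty \cite{Doty}, building on work of Ryabko, obtained oracle-use $K(X\restr_n)+o(n)$. When the bound on the use is computable, there is no overhead at all. We will need this result, for which Shen \cite[Theorem 2]{Shen23} has given a short proof.

\begin{thm}[Barmpalias and Lewis-Pye {\cite[Theorem I.3]{BL19}}]\label{thm:BL}
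Let $I$ be a partial computable function from strings to $\mathbb N$ with $\sum_{I(\tau)\downarrow}2^{-I(\tau)}<\infty$. If $I$ is defined on all prefixes of a stream $Z$, then $Z$ is computable from a \ml random stream with oracle-use at most $\min_{i\ge n}I(Z\restr_i)$.
\end{thm}

Levin's proof of the Ku\v{c}era--G\'acs theorem gives a similar statement for monotone computable bounds \cite{BS23}. For left-c.e.\ reals, Barmpalias and Downey \cite{BD17} achieved use $\min_{i\ge n}K(X\restr_i)$, so Theorem \ref{thm:lower} cannot hold for every $X$.

The known negative results address different questions. Those of \cite{BLT16} and \cite{BLiu} compare the number of oracle bits with $n$, and depend on the oracle being random. The closest result is due to Raskin, and appears in \cite[\S6]{Shen23}. He showed that the bound $\min_y(K(y)+0.99\log|y|)$ fails when $y$ ranges over \emph{all} extensions of $X\restr_n$. His argument uses a simple extension which $X$ does not follow, and so leaves bounds in terms of the prefixes of $X$ untouched.

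\subsection{What is new in the methods, and what is borrowed}\label{sec:method}
The upper bound keeps two ideas from \cite{BL19}. When the complexity of a string drops, the codes that depend on it are issued again; and to pay for this, complexities are lowered in advance. In \cite{BL19} each string pays for all of its prefixes, which costs $\log n$ bits. We make it pay once for each smaller value of the complexity, using a splitting rule of the kind familiar from balanced search trees.

Allocation games were used by G\'acs \cite{Gacs83} and Day \cite{Day} to separate monotone complexity from a priori complexity, and the passage from games to complexity is standard \cite{MMSV}. Our game differs from theirs in that the codes must be nested and cannot be enlarged later. The main new step is Lemma \ref{lem:amp}. It uses one strategy as a cheap source of demand for space, and forces the coder to waste a further fraction of that demand. These losses multiply when the step is repeated.

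\section{An allocation game for nested codes}\label{sec:game}
We write $x\preceq y$ if $x$ is a prefix of $y$, and count $x$ among its own extensions. The cylinder $[\rho]$ of streams extending $\rho$ is identified with a half-open dyadic subinterval of $[0,1)$, and $\mu$ is Lebesgue measure.

\subsection{Marks, requests and blocks}
In the following game, Alice decides which strings are simple and Bob provides the codes.

\begin{defi}[The game]
Alice has two kinds of moves. She may \emph{mark} a string $x$ with a positive rational $\theta$, for which she pays $\theta$. She may also \emph{request} a string $y$. Bob must then answer with cylinders $J_0\supseteq J_1\supseteq\dots\supseteq J_{|y|}$, and $J_n$ becomes permanently a \emph{block} of $y\restr_n$. He may reuse blocks, and must obey two rules.
\begin{enumerate}[\hspace{0.5cm}(B1)]
\item If $x\preceq y$ has already been marked with $\theta$, then $\mu(J_{|x|})\ge\theta$.
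\item Any two blocks of strings of the same length are either disjoint, or are equal and belong to the same string.
\end{enumerate}
The \emph{territory} $U(x)$ is the union of the blocks that $x$ has received so far.
\end{defi}

If $x\preceq y$, each block of $y$ lies in a block of $x$, so $U(y)\subseteq U(x)$. By (B2), distinct blocks of a string are disjoint, and incomparable strings have disjoint territories. Call a string \emph{fresh} if none of its extensions has been marked or requested.

\begin{defi}[Efficient strategies]
An \emph{$(R,d)$-strategy} is an algorithm for Alice which can be started at any point of a play, with any fresh string $v$ and any rational \emph{target} $A>0$. It marks and requests only extensions of $v$ of length at most $|v|+d$, and never pays more than $A/R$ in total. If Bob answers all its requests, it stops with $\mu(U(v))\ge A$.
\end{defi}

The aim of this section is the following theorem.

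\begin{thm}\label{thm:game}
There is a constant $C$ such that for every power of two $R\ge2$ and every string $\sigma$, Alice has two strategies with the following properties. Each pays at most $1/R$, involves only extensions of $\sigma$, and reaches a request that Bob cannot answer. Moreover:
\begin{enumerate}[\hspace{0.5cm}\rm(a)]
\item the first involves only strings of length at most $|\sigma|+CR\log^5R$;
\item the second uses only marks $\theta\ge2^{-CR\log R}$.
\end{enumerate}
Both strategies, and bounds on the lengths of their strings, are computable from $R$ and $\sigma$.
\end{thm}

The first strategy is obtained by iterating a lemma.

\begin{lem}[Amplification]\label{lem:amp}
Let $R\ge1$ be rational, $L=4\lceil\log R\rceil+60$ and $\varepsilon=1/(10L)$. From an $(R,d)$-strategy one can compute a $\big((1+\varepsilon/3)R,\ d+O(RL^4)\big)$-strategy.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:game}(a) from Lemma \ref{lem:amp}]
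Marking $v$ with $A$ and then requesting $v$ is a $(1,0)$-strategy. Apply the lemma repeatedly, obtaining parameters $1=R_0<R_1<\cdots$, until the first $R_s\ge2R$. Since $R_i=30L_i(R_{i+1}-R_i)$, step $i$ increases $d$ by $O\big((R_{i+1}-R_i)L_i^5\big)$. These increments sum to $O(R\log^5R)$. Run the resulting strategy at $\sigma$ with target $2$. It pays at most $1/R$, and no territory can have measure $2$.
\end{proof}

\subsection{The amplifying strategy}
We first describe the idea informally. Alice marks the leaves of a large tree, and uses the given strategy to consume space in their blocks. At a typical moment these blocks are only partly used. If the unused space lies in small blocks of some ancestor, one cheap mark on that ancestor makes it useless. So Bob has to give large blocks to the ancestors. These contain unused space of their own, which calls for even larger blocks nearer to the root. Alice always works where the unused space is smallest, and this makes it accumulate from level to level until it is a noticeable fraction of the total.

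Fix an $(R,d)$-strategy, which we call the \emph{old strategy}, a fresh string $v$ and a target $A$. The parameters are as follows.
\begin{center}
\begin{tabular}{ll}
\toprule
$T=4R$ & least waste per unit paid for a mark at an inspection\\
$B=\lceil T/\varepsilon^2\rceil$ & number of children of a node\\
$\ell=(B+1)L$ & height of the tree\\
$F=A/(1+\varepsilon)$ & total measure to be consumed\\
$a_j=F/(B+1)^j$ & measure consumed in a visit at level $j$; we write $a=a_\ell$\\
$\theta_j=a_j/\varepsilon$ & threshold for blocks at level $j$\\
\bottomrule
\end{tabular}
\end{center}
We have $B\le500RL^2$. Also $e^{L/2}\ge R^2$, and $e^{L/2}\ge4\cdot10^5L^4$ because $L\ge60$. Therefore
\begin{equation}\label{eq:L}
e^L\ge 8BR/\varepsilon^2.
\end{equation}

{\bf The tree.}
Let $\beta=\lceil\log(B+1)\rceil$. The root is $v$, at level $0$. Each node of level $j<\ell$ has $B$ children, formed by appending $B$ distinct words of length $\beta$. The nodes of level $\ell$ are the leaves. The extensions of a leaf by $\beta\ell$ further bits are its \emph{slots}; each leaf has at least $(B+1)^\ell$ of them. The old strategy will be run at slots, so $d$ increases by $2\beta\ell=O(RL^4)$.

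A block of a node of level $j\ge1$ is \emph{small} if its measure is less than $\theta_j$, and \emph{large} otherwise. During the play Alice declares some points \emph{consumed} and some \emph{wasted}. All other points are \emph{free}. All these sets will be finite unions of rational intervals.

\begin{defi}[Weights and values]
For a point in the territory of a node of level $j$, define its weight $w_j\in[0,1]$ by
\begin{equation}\label{eq:w}
w_0=1,\qquad w_j=\frac{Bw_{j-1}+\chi_j}{B+1},
\end{equation}
where $\chi_j$ is $1$ if the point lies in a small block of that node and $0$ otherwise. The current \emph{value} $P(x)$ of a node $x$ of level $j$ is the integral of $w_j$ over the free part of $U(x)$.
\end{defi}

By (B2), the weight $w_j$ of a point never changes once it is defined.

\begin{defi}[The new strategy]
Alice marks every leaf with $Ba/\varepsilon$ and then visits the root.
\begin{itemize}
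\item A \emph{visit to a node of level $j<\ell$} consists of $B+1$ steps. In each step she chooses a child of least current value and visits it.
\item In a \emph{visit to a leaf} she runs the old strategy with target $a$ at an unused slot of that leaf. She declares a subset of the territory of this slot, of measure exactly $a$, to be consumed. The visit ends with an inspection.
\item At an \emph{inspection}, if $\mu(U(v))\ge A$ she stops the whole strategy. Otherwise she goes through the nodes $x$ of levels $j\ge1$ in turn. If the free part of the small blocks of $x$ has measure greater than $T\theta_j$, she marks $x$ with $\theta_j$ and declares that part wasted.
\end{itemize}
\end{defi}

\subsection{Verification of the amplifying strategy}
There are at most $(B+1)^\ell$ visits to leaves, so a fresh slot is always available.

Points are free at the moment when they are consumed. Indeed, distinct slots have disjoint territories, so no point is consumed twice. Suppose that a point was wasted in a small block of $x$. By (B1), the territory of any slot used later lies in large blocks of $x$ if the slot extends $x$, and it is disjoint from $U(x)$ otherwise. In both cases it misses that point.

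\begin{lem}[The price]\label{lem:price}
Alice never pays more than $A/\big((1+\varepsilon/3)R\big)$.
\end{lem}
\begin{proof}
By \eqref{eq:L}, the marks on the leaves cost
\[
W=B^\ell\,\frac{Ba}{\varepsilon}=\Big(\frac{B}{B+1}\Big)^{\ell}\,\frac{BF}{\varepsilon}\le e^{-L}\,\frac{BF}{\varepsilon}\le\frac{\varepsilon F}{8R}.
\]
Suppose that $i$ visits to leaves have begun, so $ia\le F$. At the latest inspection that did not stop the strategy, if there was one, the consumed measure was at least $(i-1)a$ and $\mu(U(v))<A$. So the wasted measure is at most $A-(i-1)a$. The marks made at inspections cost at most $1/T$ times this amount. Hence the total paid is at most
\[
W+\frac{ia}{R}+\frac{A-(i-1)a}{T}\ \le\ W+\frac FR+\frac{\varepsilon F+a}{T}\ \le\ \Big(1+\frac\varepsilon2\Big)\frac FR,
\]
using $T=4R$ and $a/T\le W$. Finally, $(1+\varepsilon/2)(1+\varepsilon/3)\le1+\varepsilon$.
\end{proof}

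It remains to show that if Bob answers all requests, then some inspection stops the strategy. Assume not. Then there are exactly $F/a_j$ visits at level $j$, each consuming measure $a_j$. At the end the consumed set has measure $F$, and
\begin{equation}\label{eq:small}
\mu(U(v))<(1+\varepsilon)F<2F.
\end{equation}
Let $C_j$ be the integral of $w_j$ over the final consumed set. Let $S_j$ be the sum, over all visits at level $j$, of the value of the visited node at the start of the visit. Then $C_0=F$, and $S_0=0$ since $v$ was fresh. We compare $S_j$ with $BC_j$, level by level.

\begin{lem}[One visit]\label{lem:visit}
Consider a visit to a node $x$ of level $j<\ell$, and let $P$ be its value at the start. For step $t$ of this visit, let $q_t$ be the value of the chosen child at the start of the step. Let $n_t$ be the measure added to the territory of that child during the step, and $r_t$ the integral of $w_{j+1}$ over the set consumed during the step. Then
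\[
\sum_{t=1}^{B+1}q_t\ \le\ P+\varepsilon a_j+\frac1B\sum_{t=1}^{B}n_t-\sum_{t=1}^{B-1}\max(r_t-n_t,0).
\]
\end{lem}
\begin{proof}
Let $p_1\le\dots\le p_B$ be the values of the children at the start of the visit, and let $p$ be their sum. Because of the inspections, the free part of the small blocks of each child has measure at most $T\theta_{j+1}$ at that moment. The territories of the children are disjoint subsets of $U(x)$. So \eqref{eq:w} gives $p\le(BP+BT\theta_{j+1})/(B+1)$, and hence
\begin{equation}\label{eq:children}
\Big(1+\frac1B\Big)p\ \le\ P+T\theta_{j+1}\ =\ P+\frac{Ta_j}{\varepsilon(B+1)}\ \le\ P+\varepsilon a_j.
\end{equation}
After step $t$, the value of the child chosen in it is at most $q_t+n_t-r_t$. The values of the other children do not increase, because their territories do not change.

Before step $t\le B$, at least one of the $t$ children with the smallest initial values has not been chosen during this visit. Thus $q_t\le p_t$. For $t<B$ we also have
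\[
q_{t+1}\le q_t+n_t-r_t\le p_{t+1}-(r_t-n_t).
\]
Together these give $q_{t+1}\le p_{t+1}-\max(r_t-n_t,0)$, and so
\[
\sum_{t=1}^Bq_t\le p-\sum_{t=1}^{B-1}\max(r_t-n_t,0).
\]
Lastly, $q_{B+1}$ is at most the average value of the children after step $B$, which is at most $\big(p+\sum_{t\le B}n_t\big)/B$. Add this to the previous inequality and apply \eqref{eq:children}.
\end{proof}

\begin{lem}[One level]\label{lem:level}
For each $j<\ell$ we have $S_{j+1}-BC_{j+1}\le S_j-BC_j+5\varepsilon F$.
\end{lem}
\begin{proof}
Call a visit at level $j+1$ \emph{bad} if it is one of the last two steps of a visit at level $j$, or if the visited node receives a new large block during it. Otherwise call it \emph{good}. Sum Lemma \ref{lem:visit} over the $F/a_j$ visits at level $j$. The numbers $n_t$ add up to less than $2F$ by \eqref{eq:small}, so
\begin{equation}\label{eq:sum}
S_{j+1}\le S_j+\varepsilon F+\frac{2F}{B}-\sum_{\text{good}}(r_t-n_t).
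\end{equation}
By \eqref{eq:small} there are at most $2F/\theta_{j+1}$ large blocks at level $j+1$. Hence there are at most $2F/a_j+2F/\theta_{j+1}$ bad visits. Each consumes measure $a_{j+1}$, and weights are at most $1$. Therefore
\[
\sum_{\text{good}}r_t\ \ge\ C_{j+1}-\frac{2F}{B+1}-2\varepsilon F.
\]
Let $Z$ be the measure of the consumed points that lie in small blocks of level $j+1$. Good visits add only small blocks at this level, and the part of $U(v)$ that is never consumed has measure less than $\varepsilon F$. Therefore
\[
\sum_{\text{good}}n_t\ \le\ Z+\varepsilon F.
\]
Integrating \eqref{eq:w} over the consumed set gives $(B+1)C_{j+1}=BC_j+Z$, that is, $C_{j+1}-Z=B(C_j-C_{j+1})$. Substituting into \eqref{eq:sum}, we get
\[
S_{j+1}\le S_j-B(C_j-C_{j+1})+(4\varepsilon+4/B)F.
\]
The claim follows since $4/B\le\varepsilon$.
\end{proof}

\begin{lem}[The leaves]\label{lem:leaves}
We have $S_\ell\ge B(C_\ell-2\varepsilon F)$.
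\end{lem}
\begin{proof}
Every block of a leaf has measure at least $Ba/\varepsilon$, so the leaves receive at most $2\varepsilon F/(Ba)$ blocks in total. Call a visit to a leaf \emph{early} if the leaf received a new block during it, or during one of the $B-1$ preceding visits to the same leaf. There are at most $2\varepsilon F/a$ early visits, and they consume measure at most $2\varepsilon F$.

The first visit to a leaf gives it a block, so its first $B$ visits are early. A point consumed in a visit that is not early was therefore free, and in the territory of the leaf, at the start of that visit and of the $B-1$ preceding visits to the leaf. Its weight $w_\ell$ is thus counted at least $B$ times in $S_\ell$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:amp}]
By Lemmas \ref{lem:level} and \ref{lem:leaves},
\[
-2\varepsilon BF\ \le\ S_\ell-BC_\ell\ \le\ S_0-BC_0+5\varepsilon\ell F\ =\ -BF+\frac{B+1}{2}F.
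\]
This says that $(1-4\varepsilon)B\le1$, which is false. So some inspection finds $\mu(U(v))\ge A$. The bound on the price is Lemma \ref{lem:price}.
\end{proof}

\subsection{The comb strategy}
When long strings are allowed, a binary search forces Bob to code almost everything again at each level of a recursion.

\begin{proof}[Proof of Theorem \ref{thm:game}(b)]
Let $h=16R$, $t=h^3$, $\eta=8/h^{3h+1}$ and $m_i=t^i\eta$. These are all powers of two. Put $g_0=0$ and $g_{i+1}=(1-1/h)(g_i+1)$, so that $g_i\le i$.

For each $i\le h$ we define a strategy, the \emph{$i$-comb}, which is played on the extensions of a fresh string $v$. It will have the following properties:
\begin{itemize}
\item it marks $t^i$ pairwise incomparable strings, its \emph{tips}, with $\eta$, and all its marks are at least $\eta$;
\item it pays at most $(1+i/h)m_i$;
\item if Bob answers all requests, it ends with $\mu(U(v))\ge g_im_i$.
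\end{itemize}
The $0$-comb just marks $v$ with $\eta$.

For the $(i+1)$-comb, put $\theta=h^2m_i=m_{i+1}/h$, and call a block \emph{heavy} if its measure is at least $\theta$. Consider the strings $s_p=v0^p$ for $1\le p<2^{t+1}$, all of which are initially \emph{active}. Alice repeats the following $t$ times. She takes the middle active string $s_p$ and plays the $i$-comb at $s_p1$, which we call a \emph{tooth}. Then:
\begin{itemize}
\item if some active string now has a heavy block, she \emph{rejects} the tooth, and only the active $s_q$ with $q>p$ stay active;
\item otherwise she \emph{keeps} the tooth, and only the active $s_q$ with $q<p$ stay active.
\end{itemize}
After each repetition no active string has a heavy block, since a request extending $s_p1$ gives no block to $s_q$ for $q>p$. Also, every kept tooth extends every active string. In the end exactly one string $s$ is active. Alice marks $s$ with $\theta$ and requests all tips of the kept teeth.

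The tips of the $(i+1)$-comb are those of its $t$ teeth. Its price is at most $(1+i/h)m_{i+1}+\theta$, as required. For the territory there are two cases.

\emph{At least $t/h$ teeth are rejected.} A rejected tooth $s_p1$ caused some active string to receive a heavy block that meets $U(s_p1)$. Inside this block choose a cylinder of measure $\theta$ that meets $U(s_p1)$. The cylinders chosen for later rejected teeth lie in territories $U(s_q)$ with $q>p$, which are disjoint from $U(s_p1)$. So the chosen cylinders are distinct, and hence disjoint. Thus $\mu(U(v))\ge t\theta/h=hm_{i+1}\ge g_{i+1}m_{i+1}$.

\emph{Fewer than $t/h$ teeth are rejected.} Before $s$ is marked, each kept tooth has a territory of measure at least $g_im_i$, lying in blocks of $s$ that are not heavy. The final requests give each of its $t^i$ tips a block of measure at least $\eta$ inside a heavy block of $s$. These new blocks are disjoint from each other and from the earlier territories of the kept teeth. Thus
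\[
\mu(U(v))\ge(1-1/h)\,t\,(g_im_i+m_i)=g_{i+1}m_{i+1}.
\]

Now play the $h$-comb at $\sigma$. We have $m_h=8/h$ and $g_h\ge h(1-1/h)^h\ge h/4$. So Alice pays at most $16/h=1/R$, while answering all her requests would give $\mu(U(\sigma))\ge2$. All marks are at least $\eta=2^{-O(R\log R)}$, and all strings have length at most $|\sigma|+h2^{t+1}$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:upper}}
We approximate from above a function $\kappa\le K$, chosen so that each change in the approximation affects few codes. We then apply Theorem \ref{thm:BL} to the set of all codes that ever appear.

Initially $\kappa(x)=\infty$ for all $x$. An \emph{event} $(x,j)$, where $1\le j<\kappa(x)$, resets $\kappa(x)$ to $j$. It has \emph{level} $j$ and \emph{cost} $2^{-j}$, and it leaves a permanent \emph{mass} $2^{-j}/(2j)$ at $x$.

\begin{defi}[Regions and loads]
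At any moment, the \emph{$j$-region} of $x$ is
\[
D_j(x)=\{y\succeq x:\ \kappa(z)>j\text{ whenever }x\prec z\preceq y\}.
\]
The \emph{load} $\lambda_j(x)$ is the total mass left in $D_j(x)$ by events of level greater than $j$. The \emph{$j$-roots} are the empty string and the strings $x$ with $\kappa(x)\le j$.
\end{defi}
The $j$-regions of the $j$-roots partition the set of all strings. Every $j$-region is contained in one of them.

{\bf The construction.}
Enumerate the computations of the universal prefix-free machine. When a program $p$ outputs $x$ and $|p|<\kappa(x)$, perform the event $(x,|p|)$. Before resuming the enumeration, repeat the following \emph{splitting} for as long as it applies:
\begin{quote}
If, for some $j$, a $j$-root $x$ has $\lambda_j(x)>4\cdot2^{-j}$, take a longest $y\in D_j(x)$ with $\lambda_j(y)\ge2^{-j}$ and perform the event $(y,j)$.
\end{quote}
Here the mass at $y$ itself contributes at most $2^{-j}$ to $\lambda_j(y)$. Each of the two one-bit extensions of $y$ contributes less than $2^{-j}$, by the choice of $y$. So $\lambda_j(y)<3\cdot2^{-j}$. In particular $y\ne x$, so $\kappa(y)>j$ and the event is legitimate. It cuts $D_j(x)$ into two regions, each of load at least $2^{-j}$.

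Events that come from programs occur only when no splitting applies. Hence
\begin{equation}\label{eq:load}
\lambda_j(x)\le4\cdot2^{-j}\quad\text{at the time of any event }(x,j).
\end{equation}

\begin{lem}\label{lem:cost}
At every moment the total cost of the events so far is at most $2$.
\end{lem}
\begin{proof}
Let $\Phi_j$ be the sum of $\max(\lambda_j(x)-2^{-j},0)$ over all $j$-roots $x$. It is initially $0$ and is never negative. An event of level greater than $j$ increases $\Phi_j$ by at most its mass. Any other event at most cuts one $j$-region in two, which does not increase $\Phi_j$. A splitting at level $j$ decreases $\Phi_j$ by $2^{-j}$.

So the total cost of the splittings at level $j$ is at most the total mass of the events of level greater than $j$. Sum this over $j$. An event of level $k$ is counted $k-1$ times, and so contributes less than half of its cost. Thus splittings account for at most half of the total cost. The other events cost at most $1$ by Kraft's inequality.
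\end{proof}

By Lemma \ref{lem:cost} there are finitely many events of each level. A splitting has a smaller level than some earlier event, so every round of splittings ends. In the limit $\kappa\le K$, and $\kappa$ takes each value only finitely often.

\begin{defi}[Chains]
Suppose that currently $\kappa(y)=k<\infty$. The current \emph{chain} of $y$ is the list, in order of length, of the pairs $(x,\kappa(x))$ such that $x\preceq y$ and $\kappa(x)<\kappa(z)$ whenever $x\prec z\preceq y$. Its last entry is $(y,k)$, and its \emph{size} is $2^{-k}/k$. Let $\mathcal C$ be the c.e.\ set of all chains that ever occur.
\end{defi}

\begin{lem}\label{lem:chains}
The total size of the chains in $\mathcal C$ is at most $18$.
\end{lem}
\begin{proof}
An event $(x,j)$ can change the chain of $y$ only if $y\in D_j(x)$. This is clear if $y$ does not extend $x$. If $y$ extends $x$ but is not in $D_j(x)$, there is a $z$ with $x\prec z\preceq y$ and $\kappa(z)\le j$. Then $x$ is in the chain neither before nor after the event. For a proper prefix $x'$ of $x$, the condition $\kappa(x')<\kappa(x)$ follows at both times from $\kappa(x')<\kappa(z)$. So the chain is unchanged.

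The new chain of $x$ has size at most $2^{-j}$. Any other $y\in D_j(x)$ with a chain has $\kappa(y)=k>j$, and the size of its chain is twice the mass of the event $(y,k)$. By \eqref{eq:load}, the new chains have total size at most $2^{-j}+2\lambda_j(x)\le9\cdot2^{-j}$. Now apply Lemma \ref{lem:cost}.
\end{proof}

Number all pairs $(x,j)$ effectively, and represent a list of pairs with numbers $e_1,\dots,e_r$ by the string $1^{e_1}0\cdots1^{e_r}0$. If $\tau$ represents a chain in $\mathcal C$ with last entry $(y,k)$, put $I(\tau)=k+\lceil\log k\rceil$. If $\tau$ does not end in $0$, put $I(\tau)=2|\tau|$. Then $I$ is partial computable, and $\sum_{I(\tau)\downarrow}2^{-I(\tau)}<\infty$ by Lemma \ref{lem:chains}.

Given $X$, consider the limit values of $\kappa$. Let $x_1\prec x_2\prec\cdots$ be the prefixes of $X$ on which $\kappa$ is smaller than on every longer prefix of $X$, and put $j_r=\kappa(x_r)$. There are infinitely many of them, since $\kappa(X\restr_i)\to\infty$. The final chain of $x_r$ is $(x_1,j_1),\dots,(x_r,j_r)$. Let $Z$ be the stream that represents the whole infinite list. Then $I$ is defined on all prefixes of $Z$, and Theorem \ref{thm:BL} gives a \ml random $Y$ that computes $Z$.

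To obtain $X\restr_n$ from $Y$, compute longer and longer prefixes of $Z$ until the first entry $(x_r,j_r)$ with $|x_r|\ge n$ is complete. The oracle-use is at most $j_r+\lceil\log j_r\rceil$, where
\[
j_r=\min_{i\ge n}\kappa(X\restr_i)\le\min_{i\ge n}K(X\restr_i).
\]
Deleting the first bit of $Y$ and storing it in the machine preserves randomness and lowers the use to at most $j_r+\log j_r$. This proves the theorem. \qed

\subsection{Proof of Theorem \ref{thm:lower}}
Fix an oracle machine $M$, a rational $\delta>0$, and one of the clauses (a), (b). Fix also $n_0\ge2$, large enough that $K(x)\ge2$ whenever $|x|\ge n_0$. Write $f_b(t)=\log t-b\log\log t$, and let
\[
H(x)=K(x)+f_{5+\delta}(|x|)\ \text{ in case (a)},\qquad
H(x)=K(x)+f_{1+\delta}(K(x))\ \text{ in case (b)}.
\]
Let $E$ be the set of streams $X$ that $M$ computes from some oracle with $u(n)\le H(X\restr_n)$ for all $n\ge n_0$. There are countably many such sets, so it suffices to show that $E$ is nowhere dense. Suppose instead that $E$ is dense in $[\sigma]$, where $|\sigma|\ge n_0$.

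{\bf The machine as a player.}
For $i\ge1$ let $R_i=2^{2^{i^2}}$. In \emph{play $i$}, Alice follows the strategy from the corresponding clause of Theorem \ref{thm:game}, with parameters $R_i$ and $\sigma$. Let $N$ bound the lengths of its strings.

When $y$ is requested, pad it with zeros to a string $\bar y$ of length $N$. Search for a finite oracle $\rho$ such that
\begin{itemize}
\item $M^\rho(n)=\bar y\restr_n$ for all $n\le N$, with use $u(n)\le|\rho|$;
\item $u(|x|)\le\log(1/\theta)$ whenever $x\preceq y$ has already been marked with $\theta$.
\end{itemize}
If one is found, Bob answers with $J_n=[\rho\restr_{u^*(n)}]$ for $n\le|y|$, where $u^*(n)=\min_{n\le m\le N}u(m)$.

These cylinders are nested and satisfy (B1). For (B2), suppose that two answers, coming from $\rho,\bar y$ and $\rho',\bar y'$, have intersecting blocks $J_n$ and $J'_n$. We may assume $J'_n\subseteq J_n$. Choose $m\ge n$ with $u(m)=u^*(n)$. Then $\rho'$ extends $\rho\restr_{u(m)}$, so the two computations on input $m$ coincide. Hence $\bar y'\restr_m=\bar y\restr_m$, and the use for $\rho'$ on input $m$ is also $u^*(n)$. It follows that $J_n\subseteq J'_n$. So the two blocks are equal and belong to the same string.

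Bob's answers are therefore legal. By Theorem \ref{thm:game}, in each play one of the searches never ends.

{\bf Marked strings are simple.}
The plays can be simulated uniformly in $i$, and the marks of play $i$ sum to at most $1/R_i$. Give the string $x$ the weight $2^{-i}R_i\theta$ for each mark $\theta$ that it receives in play $i$. This defines a lower semicomputable discrete semimeasure. By the coding theorem there is a constant $c$, independent of $i$, such that
\begin{equation}\label{eq:K}
K(x)\le\log(1/\theta)-\log R_i+i+c
\end{equation}
whenever $x$ is marked with $\theta$ in play $i$.

Let $e=5$ in case (a) and $e=1$ in case (b). The argument of $f_{e+\delta}$ in $H(x)$ is at most $C'R_i\log^eR_i$ for some constant $C'\ge1$. In case (a) this is the bound on lengths in Theorem \ref{thm:game}. In case (b) it follows from \eqref{eq:K} and the bound on marks. The function $f_{e+\delta}$ is eventually increasing and unbounded. So for all large $i$ and all marks of play $i$,
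\[
H(x)-K(x)\le f_{e+\delta}\big(C'R_i\log^eR_i\big)\le\log R_i-\delta\log\log R_i+\log C'.
\]
Since $\log\log R_i=i^2$, combining this with \eqref{eq:K} gives
\[
H(x)\le\log(1/\theta)+i+c+\log C'-\delta i^2\le\log(1/\theta)
\]
for all large $i$.

Fix such an $i$, and consider any request $y$ in play $i$. By density, $\bar y$ extends to a stream in $E$. A long enough prefix of an oracle witnessing this satisfies both conditions of the search. So every search in play $i$ ends, which is a contradiction. \qed

\subsection{Proof of Corollary \ref{coro}}
For $c\ge1$, use Theorem \ref{thm:upper} and $K(X\restr_n)\le2n+O(1)$. For $c<1$, take $X$ from Theorem \ref{thm:lower} and $\delta=1$. The function $(1-c)\log t-6\log\log t$ tends to infinity, and so does $K(X\restr_n)$. Hence clauses (a) and (b) rule out the two bounds, for every oracle. \qed

\section{Concluding remarks and open problems}\label{sec:end}
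Describing all prefixes of a stream by a single code costs, in the worst case, $(1-o(1))\log n$ bits more than describing each prefix separately, and $\log K(X\restr_n)$ extra bits always suffice. Since the upper bound holds for random oracles and the lower bound for all oracles, requiring randomness does not change the leading term. Two questions remain.

{\bf The second order term.}
As a function of $k=K(X\restr_n)$, the optimal overhead lies between $\log k-(1+o(1))\log\log k$ and $\log k$. We do not know whether Theorem \ref{thm:upper} is optimal up to an additive constant. The coefficient $5$ in Theorem \ref{thm:lower}(a) reflects the parameters of Lemma \ref{lem:amp}, and we do not expect it to be sharp.

{\bf Monotone machines.}
Definition \ref{def:use} charges for the bits that are queried, as in \cite{BL19}, and the lower bound also covers the sequential machines of \cite{Shen23}. One could instead allow a c.e.\ set of axioms and charge only for the shortest prefix of the oracle that eventually yields $X\restr_n$. Theorem \ref{thm:upper} remains true in that model. Our proof of Theorem \ref{thm:lower} does not carry over, because Bob could then enlarge a block after assigning it, as in the games of \cite{Gacs83,Day}. We leave the optimal overhead in that model open.

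\begin{thebibliography}{99}
\bibitem{BD17} G.~Barmpalias and R.~G. Downey. Kobayashi compressibility. \emph{Theoret. Comput. Sci.} 675, 2017. arXiv:1608.00692.
\bibitem{BL19} G.~Barmpalias and A.~Lewis-Pye. Compression of data streams down to their information content. \emph{IEEE Trans. Inform. Theory} 65(7), 2019. arXiv:1710.02092.
\bibitem{BLT16} G.~Barmpalias, A.~Lewis-Pye and J.~Teutsch. Lower bounds on the redundancy in computations from random oracles via betting strategies with restricted wagers. \emph{Inform. and Comput.} 251, 2016.
\bibitem{BLiu} G.~Barmpalias and L.~Liu. Martin-L\"of randomness and rK-reducibility. arXiv:2610.39174, 2026.
\bibitem{BS23} G.~Barmpalias and A.~Shen. The Ku\v{c}era--G\'acs theorem revisited by Levin. \emph{Theoret. Comput. Sci.} 947, 2023. arXiv:2111.00516.
\bibitem{Day} A.~R. Day. Increasing the gap between descriptional complexity and algorithmic probability. \emph{Trans. Amer. Math. Soc.} 363, 2011.
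\bibitem{Doty} D.~Doty. Dimension extractors and optimal decompression. \emph{Theory Comput. Syst.} 43, 2008.
\bibitem{Gacs83} P.~G\'acs. On the relation between descriptional complexity and algorithmic probability. \emph{Theoret. Comput. Sci.} 22, 1983.
\bibitem{Gacs86} P.~G\'acs. Every sequence is reducible to a random one. \emph{Inform. and Control} 70, 1986.
\bibitem{Kucera} A.~Ku\v{c}era. Measure, $\Pi^0_1$-classes and complete extensions of PA. In \emph{Recursion Theory Week}, Lecture Notes in Math. 1141, Springer, 1985.
\bibitem{MMSV} A.~Muchnik, I.~Mezhirov, A.~Shen and N.~Vereshchagin. Game interpretation of Kolmogorov complexity. arXiv:1003.4712, 2010.
\bibitem{Shen23} A.~Shen. The Kraft--Barmpalias--Lewis-Pye lemma revisited. arXiv:2304.04852, 2023.
\end{thebibliography}
\end{document}
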